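\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\noindent Partial Differential Equations\smallskip

\title[Hardy potentials and general absorption]{Boundary data and classification of positive solutions for elliptic equations with critical Hardy potentials and general absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\RR^N$, $N\ge3$, be a bounded $C^2$ domain, $d$ the distance to $\bO$ and $L=-\Delta-\kappa d^{-2}$, where $0\le\kappa\le\frac14$. For an arbitrary continuous nondecreasing $g$ we give a necessary and sufficient condition on a boundary measure $\mu$ for the solvability of $Lu+g(u)=0$ in $\Om$, $u=\mu$ on $\bO$. If $g$ is convex and $t^{-p}g(t)$ is almost increasing at infinity for some $p>1$, we prove that every positive solution is an increasing limit of solutions with measure data and is determined by its fine boundary trace. We also identify the removable Borel subsets of $\bO$. All powers $q>1$, the exponential and the critical value $\kappa=\frac14$ are covered.
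\end{abstract}
\maketitle

\begin{center}{\bf Données au bord et classification des solutions positives d'équations elliptiques avec potentiel de Hardy critique et absorption générale}\end{center}
\begin{quotation}
{\footnotesize{\sc Résumé.} Pour toute fonction $g$ continue et croissante, nous déterminons les mesures qui sont données au bord d'une solution de $-\Delta u-\kappa d^{-2}u+g(u)=0$, $0\le\kappa\le\frac14$. Lorsque $g$ est convexe et que $t^{-p}g(t)$ est presque croissante à l'infini pour un $p>1$, toute solution positive est $\sigma$-modérée et déterminée par sa trace fine.}
\end{quotation}
\bigskip

{\bf Version française abrégée.} Le Théorème 1 affirme, sans hypothèse de convexité ni de croissance sur $g$, que le problème \eqref{P} est résoluble si et seulement si $\mu$ vérifie la condition ponctuelle \eqref{crit}. Sous l'hypothèse \eqref{H}, satisfaite par $t^q$ ($q>1$) et par $e^t-1$, toute solution positive de \eqref{E} est limite croissante de solutions à données mesures (Théorème 2). On en déduit que la trace fine détermine la solution (Théorème 3) et qu'un borélien du bord est éliminable exactement lorsque sa capacité \eqref{cap} est nulle (Théorème 4).

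\begin{center}\rule{10cm}{0.4pt}\end{center}

Let $\Om\subset\RR^N$, $N\ge3$, be bounded, connected and of class $C^2$, let $d$ be the distance to $\bO$, and put $L=-\Delta-\kappa d^{-2}$. Throughout, either $0\le\kappa<c_\Om$, where $c_\Om\le\frac14$ is the Hardy constant of $\Om$, or $\kappa=\frac14$ and $\Om$ is convex. We set
$$a=\tfrac12\big(1+\sqrt{1-4\kappa}\big),\qquad m=N-2+2a,\qquad \rho(x,y)=\max\{|x-y|,d(x),d(y)\},$$
and $W=d^{1-a}$ if $\kappa<\frac14$, $W=\sqrt d\,|\ln d|$ if $\kappa=\frac14$.

We use the following linear results, which are classical for $\kappa=0$ and are proved in \cite{FMT,GV2,MN} for $\kappa>0$. The first eigenvalue $\lambda_\kappa$ of $L$ is positive and has an eigenfunction $\phi\sim d^a$. The Green and Martin kernels satisfy
\begin{equation}\label{ker}
G(x,y)\sim\frac{1}{|x-y|^{N-2}}\Big(\frac{d(x)d(y)}{\rho(x,y)^2}\Big)^a,\qquad K(x,\xi)\sim\frac{d(x)^a}{|x-\xi|^m}.
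\end{equation}
The first estimate also holds for the Green kernel of $L+b$, for any constant $b>0$ \cite[Cor.~1.9]{FMT}. Writing $\GG$ and $\KK$ for the associated operators, every nonnegative $L$-harmonic function equals $\KK[\mu]$ for exactly one $\mu\in\MM_+(\bO)$.

Let $g$ be continuous and nondecreasing on $\RR$, with $g(0)=0$. Given $\mu\in\MM(\bO)$ and $\nu\in\MM_\phi(\Om)$ (that is, $\int\phi\,d|\nu|<\infty$), a solution of
\begin{equation}\label{P}
Lu+g(u)=\nu\ \text{ in }\Om,\qquad u=\mu\ \text{ on }\bO,
\end{equation}
is a function such that $u,g(u)\in L^1_\phi(\Om)$ and $u+\GG[g(u)]=\GG[\nu]+\KK[\mu]$. Gkikas and Véron \cite{GV1,GV2} solved \eqref{P} for all data when
\begin{equation}\label{sub}
\int_1^\infty\big(g(s)+|g(-s)|\big)s^{-1-q_c}\,ds<\infty,\qquad q_c=\frac{N+a}{N+a-2}.
\end{equation}
For $g(t)=|t|^{q-1}t$ and $\nu=0$ they described the positive data $\mu$ by a Besov capacity; see also \cite{MN,MM}. Our first result covers every $g$. We call $\mu$ \emph{admissible} if $g(\KK[\mu^+])$ and $g(-\KK[\mu^-])$ belong to $L^1_\phi(\Om)$, and we put $\Gamma_M(\xi)=\{x\in\Om:|x-\xi|<Md(x)\}$.

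\begin{theorem}\label{t1}
Let $\mu\in\MM(\bO)$, and let $\nu\in\MM_\phi(\Om)$ satisfy $g(\pm2\GG[|\nu|])\in L^1_{loc}(\Om)$, for instance $\nu=0$. The following are equivalent.

\noindent{\rm(i)} Problem \eqref{P} has a solution.

\noindent{\rm(ii)} For both signs, all $\theta\in(0,1)$ and all $M>1$,
\begin{equation}\label{crit}
\int_{\Gamma_M(\xi)}\frac{|g(\pm\theta\,\KK[\mu^\pm])|}{\KK[\mu^\pm]}\,\frac{dx}{|x-\xi|^{N-2}}<\infty\qquad\text{for $\mu^\pm$-a.e. }\xi.
\end{equation}
{\rm(iii)} There are admissible measures $\mu_n$ such that $\mu_n^+\uparrow\mu^+$ and $\mu_n^-\uparrow\mu^-$.

\noindent The solution is unique and is a nondecreasing function of $(\nu,\mu)$.
\end{theorem}

Under \eqref{sub} every $\mu$ is admissible, because $\KK[|\mu|]\in L^{q_c,\infty}(\phi\,dx)$, and every $\nu$ is allowed, because $q_c<\frac N{N-2}$. For $\mu=\pm\delta_\xi$, condition \eqref{crit} reduces to the two halves of \eqref{sub}. For powers, (iii) is the capacitary condition of \cite{GV1}. Thus Theorem \ref{t1} extends the existence statements of \cite[Th.~1 and 2]{GV1}.

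For general $g$, reduced measures were studied in \cite{BP} and, with singular potentials, in \cite{BMN}, where the interior and boundary data are also shown to decouple. The result closest to ours is due to Ancona and Marcus \cite{AM}. For $\kappa=0$, in Lipschitz domains, they obtained (i)$\Leftrightarrow$(iii) when $g$ is convex and satisfies a Keller--Osserman type bound and the $\Delta_2$ condition. For $\kappa=0$ and $g(t)=e^t-1$, the implication (i)$\Rightarrow$(iii) answers the second question on boundary measures raised by Véron in \cite{Ve}.

We turn to arbitrary positive solutions $u\in C^2(\Om)$ of
\begin{equation}\label{E}
Lu+g(u)=0\qquad\text{in }\Om.
\end{equation}
A measure $\mu\ge0$ is \emph{good} if \eqref{P} with $\nu=0$ has a solution $u_\mu$. The functions $u_\mu$ are the \emph{moderate} solutions, and limits of increasing sequences of them are \emph{$\sigma$-moderate}. We assume that, for some $p>1$, $C_g\ge1$ and $t_0>0$,
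\begin{equation}\label{H}
g\text{ is convex on }[0,\infty)\quad\text{and}\quad0<\frac{g(s)}{s^p}\le C_g\frac{g(t)}{t^p}\quad\text{for }t_0\le s\le t.
\end{equation}
No upper bound on $g$ is required. Examples are $t^q$ with $q>1$, $e^t-1$, $\sinh t$ and $\exp(e^t)-e$. Our main result is the following.

\begin{theorem}\label{t2}
If \eqref{H} holds, every positive solution of \eqref{E} is $\sigma$-moderate.
\end{theorem}

For $\Delta u=u^q$ this was a question of Dynkin and Kuznetsov \cite{DK}. In the supercritical range it was settled by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$, and by Marcus \cite{Ma} for all $q$, using the capacitary theory of \cite{MV}. An extension to nonlinearities with the $\Delta_2$ property is announced in \cite{Ma}. As a first step in that direction, \cite{AM} shows that a positive solution dominates a nonzero moderate one, provided its Martin measure is not carried by a set of zero capacity. For $\kappa>0$, earlier work treats moderate solutions, the rough trace and subcritical singularities \cite{GV2,MN,MM}, and large solutions \cite{Ma2}. To our knowledge Theorem \ref{t2} is new for supercritical powers whenever $\kappa>0$, and for the exponential even when $\kappa=0$.

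Theorem \ref{t2} leads to uniqueness for a trace modelled on the fine trace of \cite{DK}; see also \cite{VY,Ma}. Let $u>0$ solve \eqref{E} and put $V=g(u)/u$. Let $K^V(\cdot,\xi)$ be the greatest $(L+V)$-harmonic minorant of $K(\cdot,\xi)$; it is either positive or identically zero. Set
$$\mathcal S_u=\{\xi\in\bO:K^V(\cdot,\xi)\equiv0\},\qquad\mathcal R_u=\bO\setminus\mathcal S_u,\qquad\mathcal M_u=\{\mu\text{ good}:u_\mu\le u\},$$
and $\mu_u(E)=\sup\{\mu(E):\mu\in\mathcal M_u\}$ for Borel sets $E\subset\mathcal R_u$. The \emph{fine trace} of $u$ is the pair $(\mathcal S_u,\mu_u)$.

\begin{theorem}\label{t3}
Assume \eqref{H}. For every positive solution $u$ of \eqref{E}, $\mu_u$ is a $\sigma$-finite measure on $\mathcal R_u$, and
\begin{equation}\label{rep}
u=\sup\{u_\mu:\ \mu\text{ good},\ \mu\le\mu_u\text{ on }\mathcal R_u\}.
\end{equation}
Two positive solutions satisfy $u\le v$ if and only if $\mathcal S_u\subset\mathcal S_v$ and $\mu_u\le\mu_v$ on $\mathcal R_v$. In particular, the fine trace determines the solution.
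\end{theorem}

We do not describe here which pairs occur as traces. Our last result uses the capacity considered in \cite{AM} for $\kappa=0$,
\begin{equation}\label{cap}
\operatorname{Cap}_g(E)=\sup\Big\{\mu(E):\ \mu\in\MM_+(\bO),\ \int_\Om g(\KK[\mu])\phi\,dx\le1\Big\}.
\end{equation}

\begin{theorem}\label{t4}
Assume \eqref{H} and let $E\subset\bO$ be a Borel set. If $\operatorname{Cap}_g(E)=0$, no positive solution of \eqref{E} satisfies $u/W\to0$ nontangentially at every point of $\bO\setminus E$. If $\operatorname{Cap}_g(E)>0$, some positive solution satisfies $u/W\to0$ without restriction at every such point.
\end{theorem}

For compact $E$, the case of powers is \cite[Th.~3]{GV1}, and the case $\kappa=0$, $g(t)=e^t-1$ is treated in \cite{Ve}. For general $g$ and $\kappa=0$, \cite{AM} proves removability among moderate solutions.

\head{Notation and standard facts.} We write $B_x=B(x,d(x)/2)$. There is $c_0\in(0,1)$ such that, for $x\in\overline\Om$ and $0<t\le\diam\Om$, some $x^t\in\Om$ satisfies $|x^t-x|\le t$ and $d(x^t)\ge c_0t$. The function $\rho$ satisfies the triangle inequality. Put
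$$\hG(x,y)=d(x)^ad(y)^a\rho(x,y)^{-m}.$$
By \eqref{ker}, $\hG\le CG$ everywhere, and $G(x,y)\le C\hG(x,y)$ if $y\notin B_x$.

We fix an exhaustion of $\Om$ by smooth domains $D_j$. For $0\le V\in L^\infty_{loc}(\Om)$, the operator $L+V$ satisfies the maximum principle in $D_j$. Its Green kernel $G^V\le G$ is the increasing limit of the Dirichlet kernels $G^V_j$ of $D_j$, and
\begin{equation}\label{res}
G(x,y)=G^V(x,y)+\int_\Om G^V(x,z)V(z)G(z,y)\,dz.
\end{equation}
We also use three standard tools.

(a) \emph{Riesz decomposition.} A nonnegative $(L+V)$-superharmonic function $s$ is the sum of $\GG^V[(L+V)s]$ and of its greatest $(L+V)$-harmonic minorant. This minorant dominates every $(L+V)$-subharmonic function below $s$. In particular, an $L$-subharmonic function lying below a potential $\GG[\sigma]\not\equiv\infty$ is nonpositive. Moreover $\phi=\lambda_\kappa\GG[\phi]$, and $\GG[\sigma]\not\equiv\infty$ if and only if $\int\phi\,d\sigma<\infty$.

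(b) \emph{Kato's inequality.} If $w,f\in L^1_{loc}$, $\sigma\ge0$ is a Radon measure and $Lw\le\sigma+f$, then $Lw_+\le\sigma+f1_{\{w>0\}}$. Hence the maximum of two subsolutions of \eqref{E} is a subsolution, and the minimum of two supersolutions is a supersolution.

(c) Between a continuous subsolution of \eqref{E} and a larger continuous supersolution there is a solution. It is obtained by solving in $D_j$ and letting $j\to\infty$.

\head{Proof of Theorem \ref{t1}.}

\step{Step 1: comparison.} This is the usual $L^1$ estimate of Brezis. Let $u_i$ solve \eqref{P} with data $(\nu_i,\mu_i)$, $i=1,2$. Put $w=u_1-u_2$, $f=g(u_1)-g(u_2)$ and $Z=\GG[(\nu_1-\nu_2)^+]+\KK[(\mu_1-\mu_2)^+]$. Since $f1_{\{w>0\}}=f_+$, the function $w_++\GG[f_+]-Z$ is $L$-subharmonic by (b). It lies below $\GG[|f|]$, so (a) gives
\begin{equation}\label{comp}
(u_1-u_2)_++\GG[(g(u_1)-g(u_2))_+]\le\GG[(\nu_1-\nu_2)^+]+\KK[(\mu_1-\mu_2)^+].
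\end{equation}
Uniqueness and monotonicity follow. Integrating against $\phi$ and exchanging the indices, we get
$$\|u_1-u_2\|_{L^1_\phi}+\|g(u_1)-g(u_2)\|_{L^1_\phi}\le C\big(\|\nu_1-\nu_2\|_{\MM_\phi}+\|\mu_1-\mu_2\|_{\MM}\big).$$
Hence the set of data for which \eqref{P} is solvable is closed in norm.

\step{Step 2: {\rm(iii)} implies {\rm(i)}.} By Step 1 it suffices to treat data $(\nu',\theta\mu')$, where $\mu'$ is admissible, $0<\theta<1$, and $\nu'$ is the restriction of $\nu$ to a compact set. Put
$$\overline u=\GG[\nu'^+]+\theta\KK[\mu'^+],\qquad\underline u=-\GG[\nu'^-]-\theta\KK[\mu'^-].$$
Near $\bO$ the potential $\GG[\nu'^+]$ is bounded, so $\overline u\le\max\{\KK[\mu'^+],C\}$ there. On compact sets $\overline u\le\max\{2\GG[|\nu|],C\}$. Thus $g(\overline u)\in L^1_\phi$, and likewise $g(\underline u)\in L^1_\phi$.

Write $\tilde v=\max\{\underline u,\min\{v,\overline u\}\}$. The map $v\mapsto\GG[\nu']+\theta\KK[\mu']-\GG[g(\tilde v)]$ is continuous on $L^1_\phi$. Its range is bounded in $W^{1,1}_{loc}$ and dominated by a fixed element of $L^1_\phi$, hence relatively compact. Schauder's theorem gives a fixed point $u$. By (b), $(u-\overline u)_+$ and $(\underline u-u)_+$ are $L$-subharmonic. They lie below $\GG[|g(\tilde u)|]$, so they vanish. Thus $u=\tilde u$ is a solution.

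\step{Step 3: {\rm(i)} implies {\rm(ii)}.} By symmetry we treat $\mu^+\neq0$, and put $h=\KK[\mu^+]$. We first prove an averaged form of the relative Fatou theorem; the Fatou--Doob--Naïm theorem plays a similar role in \cite{Ma}. For a finite measure $\lambda\ge0$ on $\overline\Om$ let
$$P_\lambda(\xi,t)=t^a\int\frac{d\lambda(y)}{(t+|y-\xi|)^m}=m\,t^a\int_0^\infty\frac{\lambda(B(\xi,s))}{(t+s)^{m+1}}\,ds.$$
Take $\lambda=\mu^-+d^a(\nu^-+g(u)_+dx)$, which is singular with respect to $\mu^+$. By the Besicovitch differentiation theorem, for $\mu^+$-a.e. $\xi$ we have $\mu^+(B(\xi,s))\ge c(\xi)s^{N-1}$ for $s\le1$, and $\lambda(B(\xi,s))=o(\mu^+(B(\xi,s)))$ as $s\to0$. Since $2a\ge1$, at such a point
\begin{equation}\label{fatou}
t^{-a}P_{\mu^+}(\xi,t)\ge c'(\xi)\int_t^1s^{-2a}ds\to\infty,\qquad\text{and hence}\quad\frac{P_\lambda(\xi,t)}{P_{\mu^+}(\xi,t)}\to0\quad(t\to0).
\end{equation}

Fix $\theta<\theta'<1$. Since $|\nabla h|\le Ch/d$, there is $\eta\in(0,\frac12)$ such that $h\ge\theta'h(x)$ on $B'_x=B(x,\eta d(x))$ for all $x$. We have $u\ge h-w$, where $w=\KK[\mu^-]+\GG[\nu^-+g(u)_+]$. By \eqref{ker}, the mean of $w$ over $B'_x$ is at most $C_\eta d(x)^a\int\rho(x,y)^{-m}d\lambda(y)$.

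If $x\in\Gamma_M(\xi)$ and $t=|x-\xi|$, then $\rho(x,y)\sim t+|y-\xi|$ for $y\in\overline\Om$. So this mean is at most $CP_\lambda(\xi,t)$, while $h(x)\sim P_{\mu^+}(\xi,t)$. By \eqref{fatou} and Chebyshev's inequality, for $\mu^+$-a.e. $\xi$ and all $x\in\Gamma_M(\xi)$ close enough to $\xi$,
\begin{equation}\label{half}
u\ge\theta h(x)\quad\text{on at least half of }B'_x.
\end{equation}
For these $x$ we get $g(\theta h(x))\le2f(x)$, where $f(x)$ is the mean of $g(u)_+$ over $B'_x$. By Fubini's theorem $f\in L^1_\phi$, and
$$\int_{\bO}\int_\Om K(x,\xi)\frac{f(x)}{h(x)}\phi(x)\,dx\,d\mu^+(\xi)=\int_\Om f\phi\,dx<\infty.$$
Since $K(x,\xi)\phi(x)\sim|x-\xi|^{2-N}$ in $\Gamma_M(\xi)$, \eqref{crit} follows.

\step{Step 4: {\rm(ii)} implies {\rm(iii)}.} We may assume $\mu\ge0$, $\mu\neq0$. Put $h=\KK[\mu]$. It suffices to find, for given $\theta,\eps\in(0,1)$, a compact set $F'$ such that $\mu(\bO\setminus F')<\eps$ and $\theta1_{F'}\mu$ is admissible. Indeed, if $F'_k$ corresponds to $\theta=1-2^{-k}$ and $\eps=2^{-k}$, we take for $\mu_n$ the restriction of $(1-2^{-n})\mu$ to $\bigcap_{k\ge n}F'_k$.

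We first fix the constants. Let $F'\subset\bO$ be compact and nonempty, and $h'=\KK[1_{F'}\mu]$. For $x\in\Om$, let $\xi$ be a point of $F'$ nearest to $x$, and put $r=|x-\xi|$ and $P=P_\mu(\xi,\cdot)$. Since $r+|y-\xi|\le3|x-y|$ for $y\in F'$, there is $C_1=C_1(\Om,\kappa)\ge1$ such that
\begin{equation}\label{C1}
h'(x)\le C_1\Big(\frac{d(x)}r\Big)^aP(r),\qquad P(t)\le C_1h(z)\quad(t\le\diam\Om,\ z\in B_{\xi^t}).
\end{equation}
Choose $\Lambda\ge1$ with $2^m\Lambda^{-a}C_1^2\le\frac12$, and set $c_1=\min\{c_0/2,C_1^{-2/a}\}$ and $M=(\Lambda+2)/c_1$. The region $|y-\xi|\ge\Lambda s$ contributes at most $2^m\Lambda^{-a}P(\Lambda s)$ to $P(s)$. Therefore
\begin{equation}\label{loc}
P(\Lambda s)\le C_1^2P(s)\quad\Longrightarrow\quad P(s)\le2s^{a-m}\mu(B(\xi,\Lambda s)).
\end{equation}

Let $J(\xi)$ be the integral in \eqref{crit} for these $\theta$ and $M$. Choose a Borel set $F$ on which $J$ is bounded, with $\mu(\bO\setminus F)<\eps$. By the density theorem there are an integer $n$ and a compact $F'\subset F$ such that $\mu(\bO\setminus F')<\eps$ and
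$$\mu(B(\xi,s))\le n\,\mu(F\cap B(\xi,s))\qquad\text{for all }\xi\in F',\ s>0.$$
We may assume $F'\ne\emptyset$. Suppose that $\xi\in F'$ and $s$ satisfy the hypothesis of \eqref{loc}. If $|z-\xi|\le2s$ and $d(z)\ge c_1s$, then $h(z)\le CP(s)$ and $B(\xi,\Lambda s)\subset B(z,Md(z))$. So, for a suitable constant $C_2$, every such $z$ belongs to
$$Y=\big\{z\in\Om:\ h(z)\le C_2\,n\,d(z)^{a-m}\mu\big(F\cap B(z,Md(z))\big)\big\}.$$
As $2a-m=2-N$, Fubini's theorem gives
\begin{equation}\label{Y}
\int_Yg(\theta h)d^a\,dz\le Cn\int_FJ\,d\mu<\infty.
\end{equation}

Now take $x\in\Om$, with $\xi$, $r$, $P$ as above. Since $P(s)\to0$ as $s\to\infty$, $P$ attains its maximum over $[r,\infty)$ at some $t$. There are three cases.

If $t>\diam\Om$, then $h'(x)\le C_1P(t)\le C\|\mu\|$.

Suppose that $t\le\diam\Om$, and that $(d(x)/r)^a\le C_1^{-2}$ or $P(t)\ge C_1^2P(r)$. Then \eqref{C1} gives $h'(x)\le h(z)$ for all $z\in B_{\xi^t}$. This ball lies in $Y$, by \eqref{loc} with $s=t$, and on it $d(x)+|x-z|\le Cd(z)$.

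In the remaining case $d(x)\ge c_1r$ and $P(\Lambda r)\le P(t)\le C_1^2P(r)$. Then $x\in Y$, by \eqref{loc} with $s=r$, and of course $h'(x)\le h(x)$.

In all three cases
$$g(\theta h'(x))d(x)^a\le C+1_Y(x)g(\theta h(x))d(x)^a+C\int_{Y\cap\{|x-z|\le Cd(z)\}}g(\theta h(z))d(z)^{a-N}dz.$$
Integrating in $x$ and using \eqref{Y}, we obtain $g(\theta h')\in L^1_\phi$. \qed

\head{Proof of Theorem \ref{t2}.} We borrow from Marcus \cite{Ma} the idea of representing $u$ through the linear operator $L+g(u)/u$ and using the representing measure as a datum for the nonlinear problem. The new point is the estimate of Step 5, which is uniform in the base point. Together with Step 7, it replaces the capacitary theory.

By convexity, $g(t)/t$ is nondecreasing. Put $b=g(t_0)/t_0$ and $g_1(t)=(g(t)-bt)_+$ for $t\ge0$. The function $g_1$ is convex, nondecreasing and zero on $[0,t_0]$. By \eqref{H},
\begin{equation}\label{g1}
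g(t)\le g_1(t)+bt,\qquad g_1(s)\le C_g(s/t)^pg(t)\quad(0\le s\le t,\ t>0).
\end{equation}

\step{Step 1: there is $A=A(\Om,g)$ such that every positive solution satisfies}
\begin{equation}\label{KO}
g(u)/u\le Ad^{-2}.
\end{equation}
This is a Keller--Osserman bound; for $\kappa=0$ see the appendix of \cite{AM}. Let $\Phi\ge1$ be the radial solution of $\Delta\Phi=\Phi^p$ with $\Phi(0)=1$. It blows up at a finite radius $R$. Fix $x$ and put $r=d(x)/2$. Suppose that $t_0\le k<u(x)$ and $g(k)/k>\max\{2,2C_gR^2\}r^{-2}$.

Put $\omega^2=g(k)/(2C_gk)$, so that $R/\omega<r$. At points of $B_x$ where $u\ge k$,
$$\Delta u\ge g(u)-r^{-2}u\ge\tfrac12g(u)\ge\omega^2k(u/k)^p.$$
The function $v=k\Phi(\omega(\cdot-x))\ge k$ satisfies $\Delta v=\omega^2k(v/k)^p$ and blows up on $\partial B(x,R/\omega)$. So $u-v$ has a positive interior maximum, at which $\Delta(u-v)>0$. This is impossible. Letting $k\uparrow u(x)$ we get $g(u(x))/u(x)\le\max\{b,Cr^{-2}\}$, which proves \eqref{KO}.

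\step{Step 2: geometry.} For $M\ge1$ and $x,y\in\Om$ put
$$T_M(x,y)=\{z\in\Om:\rho(x,z)\rho(z,y)\le Md(z)\rho(x,y)\}.$$
This set plays the role of a tube around the hyperbolic geodesic from $x$ to $y$. Put also $\gamma(x,z)=d(z)^{N-2}\hG(x,z)\le1$. Directly from the definitions,
\begin{equation}\label{3G}
\frac{\gamma(x,z)\hG(z,y)}{\hG(x,y)}=\Big(\frac{d(z)\rho(x,y)}{\rho(x,z)\rho(z,y)}\Big)^m\quad
\begin{cases}\le2^m&\text{for all }z,\\ \ge M^{-m}&\text{for }z\in T_M(x,y).\end{cases}
\end{equation}
The triangle inequality also gives
\begin{equation}\label{side}
z\in T_M(x,y),\quad\rho(z,y)\le\rho(x,z)\quad\Longrightarrow\quad\rho(z,y)\le2Md(z).
\end{equation}
We write $T=T_{M_0}$ with $M_0=24/c_0$, and record three properties.

\smallskip
(G1) \emph{For any $x_1,x_2,x_3\in\Om$, some ball $B_{z_0}$ lies in all three sets $T(x_i,x_j)$, $i\ne j$.}

Indeed, let $t=\rho(x_1,x_2)$ be the smallest of the three values $\rho(x_i,x_j)$, and take $z_0=x_1^t$. For $z\in B_{z_0}$ and $i=1,2$ we have $d(z)\ge c_0t/2$, $\rho(x_i,z)\le3t$ and $\rho(x_3,z)\le4\rho(x_3,x_i)$.

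\smallskip
(G2) \emph{Let $\ell(z)=\rho(x,z)/\rho(z,y)$. If $z,z'\in T_M(x,y)$ and $\ell(z)\le2\ell(z')$, then $z\in T_{8M}(x,z')$ and $z'\in T_{8M}(z,y)$.}

For any four points, $\rho_{12}\rho_{34}\le4\max\{\rho_{13}\rho_{24},\rho_{14}\rho_{23}\}$. To see this, suppose that $\rho_{13}$ is the least of the four factors on the right; then $\rho_{12}\le2\rho_{23}$ and $\rho_{34}\le2\rho_{14}$. In our situation this gives $\rho(z,z')\rho(x,y)\le8\rho(x,z')\rho(z,y)$. Multiplying by $\rho(x,z)$ yields the first claim, and multiplying by $\rho(z',y)$ yields the second.

\smallskip
(G3) \emph{We have $\int_{T(x,y)}\gamma(x,z)^{1/2}d(z)^{-N}dz\le C$, and $\int_\Om\gamma(x,z)^sdx\le C_sd(z)^N$ for $s>2$.}

For the first integral we use \eqref{side}. Where $\rho(x,z)\le\rho(z,y)$, the integrand is at most $Cd(x)^{a/2}\rho(x,z)^{-N-a/2}$, whose integral is bounded. Elsewhere $\gamma(x,z)\le(2\rho(z,y)/\rho(x,y))^a$ and $|z-y|\le M_0\rho(x,y)$. There the integrand is at most $C\rho(x,y)^{-a/2}|z-y|^{a/2-N}$, whose integral over this ball is bounded. For the second integral, note that $\gamma(x,z)\le(d(z)/\rho(x,z))^{N-2+a}$ and $s(N-2+a)>2N-3\ge N$.

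\step{Step 3: Ancona's inequality up to the critical constant.} Let $V$ be locally Lipschitz with $0\le V\le Ad^{-2}$. Put
$$Q(x,y)=G^V(x,y)/G(x,y)\in(0,1],\qquad Q(x,x)=1.$$
We claim that, with a constant independent of $V$,
\begin{equation}\label{anc}
Q(x,y)\le C_M\,Q(x,z)Q(z,y)\qquad\text{for }z\in T_M(x,y).
\end{equation}
For $\kappa<\frac14$ this follows from Ancona's theory \cite{An}. That theory requires weak coercivity, which fails for $L$ when $\kappa=\frac14$, so we give a direct proof.

Call two points \emph{$M$-close} if $\rho(x,y)\le M\min\{d(x),d(y)\}$. Harnack's inequality for $L$ and $L+V$ holds with uniform constants on balls of radius less than half the distance from their centre to $\bO$. Comparison with the Green kernel of $-\Delta+4Ad(x)^{-2}$ in $B_x$ gives $G^V(x,y)\ge c|x-y|^{2-N}$ for $|x-y|\le d(x)/4$. Harnack chains then show that, for $M$-close points $x,x'$,
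\begin{equation}\label{close}
Q(x,x')\ge c_M,\qquad Q(x,y)\le C_MQ(x',y)\quad\text{for all }y.
\end{equation}
For the second inequality, use the first if $y$ lies near a chain joining $x$ to $x'$. Otherwise apply Harnack's inequality along the chain to both kernels.

To prove \eqref{anc} we may assume $\rho(z,y)\le\rho(x,z)$, so that $\rho(z,y)\le2Md(z)$. Also $d(z)\le M\rho(x,y)$. Put $r=\delta d(z)$, where $\delta=\delta(M,\Om)\le1/(21M)$ is so small that $20r$ is small compared with the width of a tubular neighbourhood of $\bO$. If $d(y)\ge r$, then $y$ and $z$ are $(2M/\delta)$-close and \eqref{close} gives the claim.

Otherwise, let $\xi\in\bO$ be nearest to $y$. Then $|y-\xi|<r$ and $|x-\xi|\ge\rho(x,y)-r\ge20r$. Let $z'$ be the point on the inner normal at $\xi$ with $d(z')=5r$. It is $M'$-close to $z$, with $M'=M'(M,\Om)$. By \eqref{ker}, $G(x,y)\sim r^{N-2}G(x,z')G(z',y)$. In view of \eqref{close}, it remains to show that
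\begin{equation}\label{anc2}
G^V(x,y)\le Cr^{N-2}G^V(x,z')G^V(z',y).
\end{equation}

Let $\Sigma_i=\{\zeta\in\RR^N:(5-i)r<|\zeta-\xi|<(5+i)r\}$ for $i=1,2,3$. Let $w$ be $G^V(x,\cdot)$ or $G^V(\cdot,y)$, and let $w_j\le w$ be the corresponding Green function of $D_j$, extended by zero. A point $\zeta\in\Sigma_3\cap\Om$ is joined to $z'$ by a Harnack chain which avoids $x$ and $y$ and has length at most $C\ln(16r/d(\zeta))$. Hence, for some $\beta=\beta(\Om,A)>0$,
\begin{equation}\label{poly}
w_j\le w\le C(r/d)^\beta w(z')\qquad\text{in }\Sigma_3\cap\Om.
\end{equation}
We now remove the factor $(r/d)^\beta$, by an $L^2$ version of the classical Domar--Carleson argument.

The function $v=w_j/\phi$ solves $-\operatorname{div}(\phi^2\nabla v)+(\lambda_\kappa+V)\phi^2v=0$ in $D_j\cap\Sigma_3$ and vanishes on $\partial D_j$. Testing with $\psi^2v$, where $\psi\in C^1_c(\Sigma_3)$, gives
\begin{equation}\label{cacc}
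\int\phi^2|\nabla(\psi v)|^2\le\int w_j^2|\nabla\psi|^2.
\end{equation}
Along each normal we apply to $\psi v$ the Hardy inequality $\int_0^\infty t^{2a-1}f^2\le a^{-2}\int_0^\infty t^{2a+1}f'^2$. Since $\phi\sim d^a$ and $d\le8r$ in $\Sigma_3\cap\Om$, \eqref{cacc} yields
$$\int\frac rd\,\psi^2w_j^2\le Cr^2\int w_j^2|\nabla\psi|^2.$$
Take $\psi=\chi^k$ with $k=2\beta+1$, where $\chi\in C^1_c(\Sigma_3)$, $0\le\chi\le1$, $\chi=1$ on $\Sigma_2$ and $|\nabla\chi|\le2/r$. Then
$$\int\frac rd\,\chi^{2k}w_j^2\le C_3\int\chi^{2k-2}w_j^2.$$
The part of the right side where $\chi^2r/d\ge2C_3$ is absorbed by the left side, which is finite. On the rest, $\chi^{2k-2}\le C(d/r)^{2\beta}$, so the integrand is at most $Cw(z')^2$ by \eqref{poly}. This proves the first of the following bounds, and the second follows from it by \eqref{cacc}:
\begin{equation}\label{L2}
\int_{\Sigma_2}w_j^2\le Cr^Nw(z')^2,\qquad\int_{\Sigma_1\cap\Om}\phi^2|\nabla v|^2\le Cr^{N-2}w(z')^2.
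\end{equation}

Write $G^V_j(x,\cdot)=\phi v_1$ and $G^V_j(\cdot,y)=\phi v_2$. Take $\chi_0\in C_c^\infty(B(\xi,6r))$ with $\chi_0=1$ on $B(\xi,4r)$ and $|\nabla\chi_0|\le1/r$. Test the equation of each of these Green functions with $\chi_0$ times the other, and subtract. This gives
$$G^V_j(x,y)=\int_{\Sigma_1\cap\Om}\phi^2\,\nabla\chi_0\cdot(v_1\nabla v_2-v_2\nabla v_1).$$
The Cauchy--Schwarz inequality and \eqref{L2} yield \eqref{anc2} as $j\to\infty$.

\step{Step 4: for $V$ as in Step 3 and all $x,y\in\Om$,}
\begin{equation}\label{decay}
\int_{T(x,y)}Q(x,z)^{p-1}\,d\pi(z)\le C,\qquad\text{where }d\pi=Vd^{2-N}dz.
\end{equation}
We first note that, for every $M$,
\begin{equation}\label{decay1}
\int_{T_M(x,y)}Q(x,z)\,d\pi(z)\le C_M.
\end{equation}
If $y\notin B_x$, this follows from \eqref{res} and \eqref{3G}, since $\hG\le CG$ and $G(x,y)\le C\hG(x,y)$. If $y\in B_x$, then $T_M(x,y)\subset T_{CM}(x,y')$ for any $y'\in\partial B_x$, and we are back in the first case.

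For $k=0,1,\dots$ let $T^k=\{z\in T(x,y):2^{-k-1}<Q(x,z)\le2^{-k}\}$. If $T^k\neq\emptyset$, choose $z\in T^k$ with $\ell(z)\le2\inf_{T^k}\ell$; the infimum is positive. By (G2) and \eqref{anc}, every $z'\in T^k$ lies in $T_{8M_0}(z,y)$ and satisfies $Q(x,z')\le CQ(x,z)Q(z,z')$. Hence $Q(z,z')\ge1/(2C)$. Now \eqref{decay1} for the pair $(z,y)$ gives $\pi(T^k)\le C$, uniformly in $k$. Since $\sum_k2^{-k(p-1)}<\infty$, \eqref{decay} follows.

\step{Step 5: the main estimate. Let $U>0$ be locally Lipschitz and let $o\in\Om$. Assume that $V=g(U)/U\le Ad^{-2}$ and that $U=\GG^V[\sigma]$, where $\sigma\ge0$ vanishes on $B(o,\frac34d(o))$. Put $\tau=Q(o,\cdot)\sigma$ and $h=\GG[\tau]$. Then $h(o)=U(o)$ and}
\begin{equation}\label{main}
\GG[g_1(\eps h)](o)\le C\eps^pU(o)\qquad(0<\eps\le\eps_0),
\end{equation}
{\it where $C$ and $\eps_0$ depend only on $\Om$, $\kappa$ and $g$.}

The equality $h(o)=U(o)$ follows from the definition of $Q$. It implies
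\begin{equation}\label{mass}
\int\hG(o,y)\,d\tau(y)\le CU(o).
\end{equation}
On $B_o$ we have $h\le CU(o)$ by Harnack's inequality. So \eqref{g1} gives $g_1(\eps h)\le C\eps^pU(o)d(o)^{-2}$ there, for small $\eps$. Thus $B_o$ contributes at most $C\eps^pU(o)$ to the left side of \eqref{main}. Outside $B_o$ we may replace $G(o,\cdot)$ by $\hG(o,\cdot)$.

Write $h=h_1+h_2$, where $h_1(x)=\int_{B_x}G(x,y)\,d\tau(y)$. Then $g_1(\eps h)\le g_1(2\eps h_1)+g_1(2\eps h_2)$. Since $\tau\le\sigma$, \eqref{close} gives $h_1\le CU$. So $g_1(2\eps h_1)\le C\eps^ph_1d^{-2}$ by \eqref{g1}. If $y\in B_x$, then $d(x)\sim d(y)$, $|x-y|\le d(y)$ and $\hG(o,x)\sim\hG(o,y)$. By Fubini's theorem and \eqref{mass},
$$\int\hG(o,x)g_1(2\eps h_1)\,dx\le C\eps^p\int\hG(o,y)\,d\tau(y)\le C\eps^pU(o).$$

The treatment of $h_2$ is in the spirit of Wolff's inequality \cite{HW}. Put
$$H(z)=\int_{\{y:\,z\in T(o,y)\}}\hG(z,y)\,d\tau(y).$$
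By \eqref{anc},
\begin{equation}\label{Hb}
H(z)\le CQ(o,z)\int G(z,y)Q(z,y)\,d\sigma(y)=CQ(o,z)U(z).
\end{equation}
Averaging \eqref{3G} over the ball given by (G1) for the points $o,x,y$, we find
$$\hG(x,y)\le C\int_{T(o,x)\cap T(o,y)}\gamma(x,z)\hG(z,y)\frac{dz}{d(z)^N}.$$
Therefore
$$h_2(x)\le C\int_{T(o,x)}\gamma(x,z)H(z)\frac{dz}{d(z)^N}.$$
By (G3), the measure $\gamma(x,z)^{1/2}d(z)^{-N}dz$ has bounded mass on $T(o,x)$. We apply Jensen's inequality with this measure, using $g_1(0)=0$, and then \eqref{g1} and \eqref{Hb}. For small $\eps$,
\begin{align*}
g_1(2\eps h_2(x))&\le C\int_{T(o,x)}\gamma(x,z)^{1/2}\,g_1\big(C\eps\gamma(x,z)^{1/2}H(z)\big)\frac{dz}{d(z)^N}\\
&\le C\eps^p\int_{T(o,x)}\gamma(x,z)^{\frac{1+p}2}Q(o,z)^{p-1}H(z)V(z)\frac{dz}{d(z)^N}.
\end{align*}
For $z\in T(o,x)$ we have $\hG(o,x)\le C\gamma(x,z)\hG(o,z)$ by \eqref{3G}. We multiply, integrate in $x$, and use (G3) with $s=\frac{3+p}2>2$:
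\begin{align*}
\int\hG(o,x)g_1(2\eps h_2)\,dx&\le C\eps^p\int\hG(o,z)H(z)Q(o,z)^{p-1}V(z)\,dz\\
&=C\eps^p\int\!\!\int_{T(o,y)}\hG(o,z)\hG(z,y)Q(o,z)^{p-1}V(z)\,dz\,d\tau(y)\\
&\le C\eps^p\int\hG(o,y)\int_{T(o,y)}Q(o,z)^{p-1}d\pi(z)\,d\tau(y).
\end{align*}
The last line uses the upper bound in \eqref{3G}. By \eqref{decay} and \eqref{mass} it is at most $C\eps^pU(o)$, and \eqref{main} is proved.

\step{Step 6: there is $c_*\in(0,1)$ such that, for every positive solution $u$ and every $o\in\Om$, some moderate solution $w\le u$ satisfies $w(o)\ge c_*u(o)$.}

Observe first that a nonnegative solution $w$ lying below an $L$-harmonic function $h$ is moderate. Indeed, (a) applied to $h-w$ shows that $\GG[g(w)]$ is finite. Then $w+\GG[g(w)]$ is nonnegative and $L$-harmonic, so it equals some $\KK[\mu]$.

Put $U_n=\min\{u,n\phi\}$. This is a supersolution, so $\sigma_n=LU_n+g(U_n)$ is a nonnegative measure. It vanishes on the open sets $O_n=\{u<n\phi\}$, which increase to $\Om$. By \eqref{KO}, $V_n=g(U_n)/U_n\le g(u)/u\le Ad^{-2}$. The greatest $(L+V_n)$-harmonic minorant of $U_n$ is $L$-subharmonic and lies below the potential $n\phi$, so it is zero. Thus $U_n=\GG^{V_n}[\sigma_n]$.

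For large $n$, Step 5 provides $\tau_n\le\sigma_n$ and $h_n=\GG[\tau_n]$ with $h_n(o)=u(o)$. Let $G^b$ be the Green kernel of $L+b$, so that $c_bG\le G^b\le G$ with $c_b>0$. Define
$$s_n=\eps\,\GG^b[\tau_n]-\GG^b[g_1(\eps h_n)]\le\eps h_n.$$
By \eqref{main}, $s_n(o)\ge(c_b\eps-C\eps^p)u(o)$. We fix $\eps\le\min\{\eps_0,1\}$, independent of $u$, $o$ and $n$, such that $c_*=c_b\eps-C\eps^p>0$.

Since $\eps\tau_n\le\sigma_n$,
$$L(s_n-U_n)\le g(U_n)-g_1(\eps h_n)-bs_n.$$
Where $s_n>U_n$, the right side is at most $g(s_n)-g_1(s_n)-bs_n\le0$. Hence $(s_n-U_n)_+$ is $L$-subharmonic. It lies below the potential $h_n$, so $s_n\le U_n\le u$.

In $O_n$ the functions $h_n$ and $\GG^b[\tau_n]\le h_n$ are harmonic for $L$ and $L+b$ respectively. The nonnegative function $\GG^b[g_1(\eps h_n)]$ is bounded at $o$ uniformly in $n$, and solves an equation whose right side is locally uniformly bounded. By Harnack's inequality and interior estimates, along a subsequence $h_n\to h$ and $s_n\to s$ locally uniformly. Here $h$ is $L$-harmonic and
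$$(L+b)s=-g_1(\eps h),\qquad s\le\min\{u,\eps h\},\qquad s(o)\ge c_*u(o).$$
By (b) and \eqref{g1}, $s_+$ is a subsolution of \eqref{E}. By (c) there is a solution $w$ with $s_+\le w\le\min\{u,\eps h\}$. It has the required properties.

\step{Step 7: conclusion.} If $\mu_1,\mu_2\in\mathcal M_u$, there is a solution between $\max\{u_{\mu_1},u_{\mu_2}\}$ and $\min\{u,\KK[\mu_1+\mu_2]\}$, and it is moderate. So the family $\{u_\mu:\mu\in\mathcal M_u\}$ is directed upwards. It is also locally equicontinuous. Its supremum $v\le u$ is therefore the locally uniform limit of an increasing sequence of moderate solutions $v_n$, and $v$ is a solution. By Step 6, $u\le C_*v$ with $C_*=1/c_*$. We show that $u=v$.

Since $C_*\ge1$, the function $S_n=\min\{u,C_*v_n\}$ is a supersolution, and $S_n\ge v_n$. Let $w_{n,j}$ solve \eqref{E} in $D_j$ with boundary values $S_n$. Then $v_n\le w_{n,j}\le S_n$. As $j\to\infty$, $w_{n,j}$ decreases to a solution $w_n\le S_n$. This solution is moderate and lies below $u$, so $w_n\le v$.

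Let $g[s,t]=\int_0^1g'_+(s+\vartheta(t-s))\,d\vartheta$. By convexity, this divided difference is nondecreasing in both variables. Hence $q_1=g[w_{n,j},u]\ge q_2=g[v_n,v]\ge0$. In $D_j$ we have
$$(L+q_1)(u-w_{n,j})=0,\qquad(L+q_1)(v-v_n)\ge(L+q_2)(v-v_n)=0.$$
On $\partial D_j$ we have $u-w_{n,j}=(u-C_*v_n)_+\le C_*(v-v_n)$. By the maximum principle, $u-w_{n,j}\le C_*(v-v_n)$ in $D_j$. Letting $j\to\infty$,
$$0\le u-v\le u-w_n\le C_*(v-v_n).$$
The right side tends to $0$ as $n\to\infty$, so $u=v$. \qed

\head{Proof of Theorem \ref{t3}.} Let $V=g(u)/u$. By (a), $K^V(\cdot,\xi)=K(\cdot,\xi)-\GG^V[VK(\cdot,\xi)]$. So $\mathcal S_u$ is a Borel set. By Fubini's theorem, $\KK^V[\mu]=\int K^V(\cdot,\xi)\,d\mu(\xi)$ is the greatest $(L+V)$-harmonic minorant of $\KK[\mu]$, for any $\mu\in\MM_+(\bO)$.

If $u_\mu\le u_\lambda$, then $\KK[\mu-\lambda]\le\GG[g(u_\mu)]$. Hence $\KK[\mu-\lambda]\le0$ by (a), and $\mu\le\lambda$. By Step 7 above, $\mathcal M_u$ is thus directed upwards. Consequently $\mu_u$ is a measure, and for every Borel function $k\ge0$,
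\begin{equation}\label{dir}
\int_{\mathcal R_u}k\,d\mu_u=\sup_{\lambda\in\mathcal M_u}\int_{\mathcal R_u}k\,d\lambda.
\end{equation}
For $\lambda\in\mathcal M_u$ we have $g(u_\lambda)\le Vu_\lambda$. So $(\KK^V[\lambda]-u_\lambda)_+$ is $L$-subharmonic by (b). It lies below $\GG[g(u_\lambda)]$, and therefore $\KK^V[\lambda]\le u_\lambda\le u$. By \eqref{dir},
\begin{equation}\label{fin}
\int_{\mathcal R_u}K^V(x,\xi)\,d\mu_u(\xi)\le u(x).
\end{equation}
The integrand is positive on $\mathcal R_u$, so $\mu_u$ is $\sigma$-finite.

Now let $\mu$ be good with $\mu\le\mu_u$ on $\mathcal R_u$, and put $w=(u_\mu-u)_+$. For $s>t>0$ we have $g(s)-g(t)\ge(s-t)g(t)/t$. So $w$ is $(L+V)$-subharmonic by (b). For $\lambda\in\mathcal M_u$, \eqref{comp} gives $w\le(u_\mu-u_\lambda)_+\le\KK[(\mu-\lambda)^+]$. By (a),
$$w(x)\le\KK^V[(\mu-\lambda)^+](x)\le\int_{\mathcal R_u}K^V(x,\xi)\,d(\mu_u-\lambda)(\xi).$$
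By \eqref{dir} and \eqref{fin}, the infimum of the right side over $\lambda\in\mathcal M_u$ is zero. Thus $\mu\in\mathcal M_u$. The reverse inclusion being obvious, we have proved that
\begin{equation}\label{Mu}
\mathcal M_u=\{\mu\text{ good}:\mu\le\mu_u\text{ on }\mathcal R_u\}.
\end{equation}
With Theorem \ref{t2}, this gives \eqref{rep}.

If $\mathcal S_u\subset\mathcal S_v$ and $\mu_u\le\mu_v$ on $\mathcal R_v$, then $\mathcal M_u\subset\mathcal M_v$ by \eqref{Mu}, and so $u\le v$. Conversely, let $u\le v$. Then $\mathcal M_u\subset\mathcal M_v$ and $V\le V'=g(v)/v$. By (a), $K^{V'}\le K^V$. Hence $\mathcal S_u\subset\mathcal S_v$, and $\mu_u\le\mu_v$ on $\mathcal R_v$. \qed

\head{Proof of Theorem \ref{t4}.} Let $u$ be a positive solution such that $u/W\to0$ nontangentially at every point of $\bO\setminus E$. By Theorem \ref{t2}, $u\ge u_\mu$ for some good $\mu\ne0$. For small $t$, the quantity $t^a\int_t^1s^{-2a}ds$ is comparable to the value of $W$ on $\{d=t\}$. So \eqref{fatou} and \eqref{half} show that $u_\mu/W$ has a positive nontangential upper limit at $\mu$-a.e. point. Hence $\mu$ is carried by $E$. By Theorem \ref{t1} there is an admissible $\mu'\neq0$ with $0\le\mu'\le\mu$. By convexity, a small multiple of $\mu'$ satisfies the constraint in \eqref{cap}. Thus $\operatorname{Cap}_g(E)>0$.

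Conversely, if $\operatorname{Cap}_g(E)>0$, there is a nonzero admissible measure $\mu\ge0$ whose support is a compact subset of $E$. The solution $u_\mu$ exists by Theorem \ref{t1}, and it is positive by the strong maximum principle. Near any point of $\bO\setminus E$ we have $u_\mu\le\KK[\mu]\le Cd^a=o(W)$. \qed

\end{document}
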